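\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LAut}{LAut}
\DeclareMathOperator{\Deck}{Deck}
\DeclareMathOperator{\FD}{FDeck}
\DeclareMathOperator{\IA}{IA}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Liftable automorphisms via invariant subgraphs]{Liftable automorphisms of right-angled Artin groups via invariant subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A covering map $\varphi:\Lambda\to\Gamma$ of finite graphs induces an epimorphism $A_\Lambda\to A_\Gamma$ of right-angled Artin groups. Oh, Seo and Tranchida proved that, if $\varphi$ is regular and $\Gamma$ has no isolated vertices, then the group of automorphisms of $A_\Gamma$ that lift to $A_\Lambda$ is generated by the elementary automorphisms it contains. We give a short proof, which needs neither hypothesis. It shows that, up to a liftable graph symmetry, an automorphism lifts exactly when it preserves the conjugacy classes of an explicit family of special subgroups. Their theorem on lifts of the identity follows in a few more lines.
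\end{abstract}

\maketitle

\section{Introduction}

The right-angled Artin group (RAAG) $A_\Gamma$ of a finite simplicial graph $\Gamma$ is generated by the vertices of $\Gamma$, subject to the relations that adjacent vertices commute. A covering map $\varphi:\Lambda\to\Gamma$ induces an epimorphism $A_\Lambda\to A_\Gamma$, which we also call $\varphi$. A \emph{lift} of $f\in\Aut(A_\Gamma)$ is an automorphism $F$ of $A_\Lambda$ with $\varphi F=f\varphi$. We write $\LAut(\varphi)$ for the group of automorphisms that have a lift, and $\FD(\varphi)$ for the group of lifts of the identity. The latter contains the deck group $\Deck(\varphi)$.

Oh, Seo and Tranchida \cite{OST} introduced these groups by analogy with Birman--Hilden theory. Their two main results are the following theorems in the case that $\varphi$ is regular and $\Gamma$ has no isolated vertices. We give simpler proofs of both.

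\begin{introthm}[Section~\ref{sec:generation}]\label{thm:A}
For every covering map $\varphi:\Lambda\to\Gamma$ of graphs, the inversions together with the liftable graph symmetries, transvections and partial conjugations generate $\LAut(\varphi)$. Hence $\LAut(\varphi)$ is finitely generated.

Furthermore, a liftable automorphism that sends every vertex to a conjugate of itself lies in the subgroup generated by the liftable partial conjugations.
\end{introthm}

\begin{introthm}[Section~\ref{sec:identity}]\label{thm:B}
If $\Gamma$ has no isolated vertices, then
\[\FD(\varphi)=\bigl(\FD(\varphi)\cap\IA(A_\Lambda)\bigr)\rtimes\Deck(\varphi),\]
where $\IA(A_\Lambda)$ is the kernel of the action of $\Aut(A_\Lambda)$ on $H_1(A_\Lambda)$.
\end{introthm}

\subsection{Finite generation}
When $\varphi$ is the identity, Theorem~\ref{thm:A} is Laurence's generating theorem \cite{Lau}. The proof in \cite{OST} goes back through Laurence's argument and keeps track of a lift at each stage. It controls cyclically reduced words by the centralizer theorem, constructs conjugating lifts, compares a length-reducing algorithm in $A_\Gamma$ with normal forms in $A_\Lambda$, and ends with an induction over the vertices.

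We use only the statement of Laurence's theorem, and need no normal forms, centralizers or length reduction. Let $\G_\varphi$ be the family of images in $\Gamma$ of the \emph{invariant} subgraphs of $\Lambda$ (Section~\ref{subsec:invariant}). There are three steps.
\begin{enumerate}
\item An inversion, transvection or partial conjugation that is compatible with $\G_\varphi$ has a lift. For partial conjugations, the reason is that a certain group of integer-valued functions is closed under multiplication.
\item After composition with a liftable graph symmetry, a liftable automorphism preserves $\G_\varphi$. The symmetry is read off from a nonzero term of a determinant.
\item An automorphism that preserves $\G_\varphi$ is a product of compatible generators. This follows by coning off the members of $\G_\varphi$.
\end{enumerate}

\subsection{Comparison with relative automorphism groups}
Day and Wade \cite{DW} studied the automorphisms that preserve a family of special subgroups up to conjugacy. In \cite[\S1.3]{OST}, relating these relative groups to $\LAut(\varphi)$ is described as apparently difficult. Steps (1) and (2) supply the relation: $\LAut(\varphi)$ contains the relative automorphism group of $\G_\varphi$ with finite index.

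Step (3) is essentially a case of \cite[Theorem D]{DW}, and the idea of applying Laurence's theorem to a coned-off graph is due to Day and Wade. A version for conjugating automorphisms appears in \cite[Lemma 5.1]{MM}. We prove step (3) in full, with one change to the construction. We attach a tail to each cone point and then kill the new vertices, instead of restricting to $A_\Gamma$. This avoids outer automorphisms and gives both parts of Theorem~\ref{thm:A} at once.

\subsection{Graphs with isolated vertices}
A necessary condition for liftability in the presence of isolated vertices is asked for in \cite[\S1.4]{OST}. Proposition~\ref{prop:symmetry} and Theorem~\ref{thm:relative} together give a necessary and sufficient one. In Theorem~\ref{thm:B}, however, isolated vertices must be excluded. For the double cover $\{a_1,a_2,b_1,b_2\}\to\{a,b\}$ of edgeless graphs, the automorphism $b_1\mapsto b_1a_1a_2^{-1}$ lifts the identity and has infinite order on homology.

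\subsection{Guide to readers}
Section~\ref{sec:pre} states Laurence's theorem and proves the standard consequences that we need. Steps (1), (2) and (3) occupy Sections~\ref{sec:elementary}, \ref{sec:symmetries} and~\ref{sec:generation}. Section~\ref{sec:identity} proves Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simplicial. Subgraphs are induced, and we identify them with their vertex sets. Let $X$ be a graph. For $\Delta\subseteq X$, the \emph{special subgroup} $A_\Delta\le A_X$ is the subgroup generated by $\Delta$. The link $\lk(x)$ is the set of neighbors of $x$, and $\st(x)=\lk(x)\cup\{x\}$. We write $x\lesssim y$ if $\lk(x)\subseteq\st(y)$. This is a preorder \cite[\S2]{CV}. We denote the associated equivalence relation by $\sim$, and put $X_{\gtrsim x}=\{y: x\lesssim y\}$.

The group $H_1(A_X)$ is free abelian on the vertices. A vertex \emph{occurs} in a homology class if its coefficient is nonzero. We write $f_*$ for the map on $H_1$ induced by a homomorphism $f$.

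\subsection{Automorphisms of RAAGs}
The \emph{elementary} automorphisms of $A_X$ are the graph symmetries and the following maps, each of which fixes the vertices not mentioned:
\begin{itemize}
\item the \emph{inversion} $x\mapsto x^{-1}$;
\item the \emph{transvection} $T_x^y:x\mapsto xy$, for distinct vertices $x\lesssim y$;
\item the \emph{partial conjugation} $P_C^y:x\mapsto yxy^{-1}$ $(x\in C)$, where $C$ is a union of components of $X\setminus\st(y)$.
\end{itemize}
Let $\Aut^0(A_X)$ be the subgroup generated by these last three types, which we call its \emph{standard generators}. An automorphism is \emph{conjugating} if it sends each vertex to a conjugate of itself.

\begin{theorem}[Laurence {\cite[Theorems 6.9 and 2.2]{Lau}}]\label{thm:Laurence}
The elementary automorphisms generate $\Aut(A_X)$, and the partial conjugations generate the group of conjugating automorphisms.
\end{theorem}

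Graph symmetries normalize $\Aut^0(A_X)$. So every automorphism has the form $f_0\tau$, with $f_0\in\Aut^0(A_X)$ and $\tau$ a graph symmetry.

\begin{lemma}\label{lem:classes}
If $x\lesssim y$, then $\deg x\le\deg y$, with equality only if $x\sim y$. A permutation of the vertices that preserves every $\sim$-class is a graph symmetry and belongs to $\Aut^0(A_X)$.
\end{lemma}

\begin{proof}
For $x\ne y$, the relation $x\lesssim y$ says that $\lk(x)\setminus\{y\}\subseteq\lk(y)\setminus\{x\}$. Counting gives the first claim. If $x\sim y$, these two sets are equal, so the transposition of $x$ and $y$ is a graph symmetry. It belongs to $\Aut^0(A_X)$ by the Nielsen moves $(x,y)\to(xy,y)\to(xy,x^{-1})\to(y,x^{-1})\to(y,x)$.
\end{proof}

\subsection{Invariant subgraphs}\label{subsec:invariant}
An automorphism $f$ \emph{preserves} $\Delta\subseteq X$ if $f(A_\Delta)$ is conjugate to $A_\Delta$. In that case, only vertices of $\Delta$ occur in $f_*(x)$ for $x\in\Delta$. A standard generator is \emph{compatible} with $\Delta$ if it is
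\begin{itemize}
\item an inversion, or
\item a transvection $T_x^y$ with $y\in\Delta$ or $x\notin\Delta$, or
\item a partial conjugation $P_C^y$ with $y\in\Delta$, or with $\Delta\setminus\st(y)$ contained in $C$ or disjoint from $C$.
\end{itemize}
A compatible generator either maps $A_\Delta$ onto itself or acts on it as conjugation by $y$, so it preserves $\Delta$. We use both terms for a family of subgraphs when they hold for each member.

Call $\Delta$ \emph{invariant} if, for every vertex $y\notin\Delta$,
\begin{itemize}
\item[(I1)] no $x\in\Delta$ satisfies $x\lesssim y$, and
\item[(I2)] $\Delta$ meets at most one component of $X\setminus\st(y)$.
\end{itemize}
Then every standard generator is compatible with $\Delta$, so \emph{every element of $\Aut^0(A_X)$ preserves every invariant subgraph}. This criterion is due to Guirardel and Sale \cite{GS}. Variants of the next two lemmas can be found in \cite{DR}, \cite[\S4]{HK} and \cite[\S3]{DW}.

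\begin{lemma}\label{lem:invariant}
The following subgraphs are invariant:
\begin{enumerate}
\item any intersection of invariant subgraphs;
\item $X_{\gtrsim x}$, for any vertex $x$;
\item $N(Z)=\bigcup_{z\in Z}\st(z)$, for any connected subgraph $Z$ with at least two vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A vertex $y$ outside the intersection is outside one of the subgraphs, and (I1) and (I2) for $y$ pass to subsets.

(2) Condition (I1) is transitivity. If $y\notin X_{\gtrsim x}$, choose $z\in\lk(x)\setminus\st(y)$. Then $X_{\gtrsim x}\subseteq\st(z)$, so the only component of $X\setminus\st(y)$ that $X_{\gtrsim x}$ can meet is that of $z$.

(3) If $y\notin N(Z)$, then $Z$ lies in a single component of $X\setminus\st(y)$. Every vertex of $N(Z)$ has a neighbor in $Z$, which gives both (I1) and (I2).
\end{proof}

\begin{lemma}\label{lem:triangular}
An automorphism $f$ belongs to $\Aut^0(A_X)$ if and only if, for every vertex $x$, only vertices of $X_{\gtrsim x}$ occur in $f_*(x)$.
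\end{lemma}

\begin{proof}
Elements of $\Aut^0(A_X)$ have this property because $X_{\gtrsim x}$ is invariant. Conversely, suppose that $f=f_0\tau$ has it, with $f_0\in\Aut^0(A_X)$ and $\tau$ a graph symmetry. Then so does $\tau=f_0^{-1}f$, that is, $x\lesssim\tau(x)$ for all $x$. As $\tau$ preserves degrees, Lemma~\ref{lem:classes} gives $x\sim\tau(x)$ for all $x$, and then $\tau\in\Aut^0(A_X)$.
\end{proof}

\section{Liftable elementary automorphisms}\label{sec:elementary}

\subsection{Coverings of graphs}
For the rest of the paper, $\varphi:\Lambda\to\Gamma$ is a covering map: a surjective simplicial map that sends each $\lk(u)$ bijectively onto the vertex set $\lk(\varphi(u))$. Thus $\varphi$ preserves degrees, is injective on stars, and takes $\Lambda_{\gtrsim u}$ into $\Gamma_{\gtrsim\varphi(u)}$. Also, for $v\in\Gamma$,
\begin{equation}\label{eq:stars}
\varphi^{-1}(\st(v))\text{ is the disjoint union of the stars }\st(u),\quad u\in\varphi^{-1}(v).
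\end{equation}
Indeed, if $\varphi(z)\in\st(v)$, then exactly one vertex of $\st(z)$ lies over $v$. We define
\[\G_\varphi=\{\varphi(\Delta):\Delta\text{ is an invariant subgraph of }\Lambda\}.\]
This section shows that every standard generator compatible with $\G_\varphi$ has a lift in $\Aut^0(A_\Lambda)$.

\subsection{Liftable inversions and transvections}
The lifts in this case are those of \cite[\S3.2]{OST}.

\begin{lemma}\label{lem:transvection}
Every inversion of $A_\Gamma$, and every transvection compatible with $\G_\varphi$, has a lift in $\Aut^0(A_\Lambda)$.
\end{lemma}

\begin{proof}
To lift the inversion of $v$, invert every vertex over $v$. Now let $T_v^w$ be compatible with $\G_\varphi$. For each $u\in\varphi^{-1}(v)$, the member $\varphi(\Lambda_{\gtrsim u})$ of $\G_\varphi$ contains $v$, and hence $w$. So there is $u'\in\varphi^{-1}(w)$ with $u\lesssim u'$. The product of the transvections $T_u^{u'}$, over all $u\in\varphi^{-1}(v)$, lifts $T_v^w$.
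\end{proof}

\subsection{Liftable partial conjugations}
Fix $v\in\Gamma$, and put $U=\varphi^{-1}(v)$ and
\[Y=\varphi^{-1}(\Gamma\setminus\st(v))=\Lambda\setminus\bigcup_{u\in U}\st(u).\]
A \emph{piece} is a component of $\Lambda\setminus\st(u)$ for some $u\in U$. For $Z\subseteq\Lambda$, let $\one_Z:Y\to\Z$ be the indicator function of $Z\cap Y$. Let $L$ be the additive group generated by the functions $\one_Z$, where $Z$ is a piece. The way in which two pieces can overlap is familiar from \cite{GPR}, and it has the following consequence.

\begin{lemma}\label{lem:ring}
The group $L$ is closed under pointwise multiplication.
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be components of $\Lambda\setminus\st(u)$ and $\Lambda\setminus\st(u')$, where $u,u'\in U$. If $Z$ misses $\st(u')$, then $Z$ is contained in $Z'$ or disjoint from it, so $\one_Z\one_{Z'}$ is $\one_Z$ or $0$. The case that $Z'$ misses $\st(u)$ is symmetric.

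Otherwise $u\ne u'$. The two stars are connected, and disjoint by \eqref{eq:stars}, so $\st(u')\subseteq Z$ and $\st(u)\subseteq Z'$. Every neighbor of a vertex of $Z$ lies in $Z\cup\st(u)\subseteq Z\cup Z'$, and likewise for $Z'$. Hence $Z\cup Z'$ is a union of components of $\Lambda$, and $(Z\cup Z')\setminus\st(u)$ is a disjoint union of pieces. Therefore $\one_Z\one_{Z'}=\one_Z+\one_{Z'}-\one_{Z\cup Z'}\in L$.
\end{proof}

\begin{proposition}\label{prop:partial}
Every partial conjugation $P_C^v$ compatible with $\G_\varphi$ has a lift in $\Aut^0(A_\Lambda)$.
\end{proposition}

\begin{proof}
For $x\in Y$ and $u\in U$, let $Z_u(x)$ be the component of $\Lambda\setminus\st(u)$ containing $x$. As in \cite[\S3.3]{OST}, consider the sets $D(x)=\bigcap_{u\in U}Z_u(x)$. They partition $Y$, and $\one_{D(x)}\in L$ by Lemma~\ref{lem:ring}.

We claim that $\varphi(D(x))$ is contained in $C$ or disjoint from $C$. This is clear if $D(x)$ is a single vertex. If not, then $\Delta=\bigcap_{u\in U}N(Z_u(x))$ is invariant by Lemma~\ref{lem:invariant}. It contains $D(x)$, and it misses $U$ because $u\notin N(Z_u(x))$. So $v\notin\varphi(\Delta)$ and $\varphi(D(x))\subseteq\varphi(\Delta)\setminus\st(v)$. The claim now follows from compatibility with $\varphi(\Delta)$.

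Thus $\varphi^{-1}(C)$ is a disjoint union of sets $D(x)$, and we can write $\one_{\varphi^{-1}(C)}=\sum_i\varepsilon_i\one_{Z_i}$, where $\varepsilon_i=\pm1$ and $Z_i$ is a component of $\Lambda\setminus\st(u_i)$ with $u_i\in U$. Put $F=\prod_i(P_{Z_i}^{u_i})^{\varepsilon_i}$. For every vertex $x\in\Lambda$ we have
\[\varphi F(x)=v^{n(x)}\varphi(x)v^{-n(x)},\qquad\text{where } n(x)=\sum_{i:\,x\in Z_i}\varepsilon_i .\]
Indeed, a homomorphism of this form sends every $u\in U$ to $v$, so precomposing it with $(P_Z^u)^{\varepsilon}$ adds $\varepsilon$ to $n$ on $Z$ and changes nothing else. On $Y$ we have $n=\one_{\varphi^{-1}(C)}$, and for $x\notin Y$ the vertex $\varphi(x)$ commutes with $v$. Hence $\varphi F=P_C^v\varphi$.
\end{proof}

\section{Liftable graph symmetries}\label{sec:symmetries}

The next proposition takes the place of \cite[\S4]{OST}. As there, the graph symmetry in a lift is corrected within $\sim$-classes. Here the correction is found in homology.

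\begin{proposition}\label{prop:symmetry}
Let $F$ be a lift of $f\in\Aut(A_\Gamma)$. There are graph symmetries $\sigma$ of $\Gamma$ and $\mu$ of $\Lambda$ such that $\varphi\mu=\sigma\varphi$ and $F\mu^{-1}\in\Aut^0(A_\Lambda)$. If $f_*$ is the identity, we can take $\sigma$ to be the identity.
\end{proposition}

\begin{proof}
Write $F=F_0\tau$, with $F_0\in\Aut^0(A_\Lambda)$ and $\tau$ a graph symmetry. Since $\det f_*\ne0$, there is a permutation $\sigma$ of the vertices of $\Gamma$ such that $\sigma(v)$ occurs in $f_*(v)$ for every $v$. If $f_*$ is the identity, then so is $\sigma$.

Let $u\in\Lambda$ and $v=\varphi(u)$. As $\varphi_*F_*(u)=f_*(v)$, some vertex $\mu(u)$ over $\sigma(v)$ occurs in $F_*(u)=(F_0)_*(\tau(u))$. Lemma~\ref{lem:triangular} gives $\tau(u)\lesssim\mu(u)$, so
\[\deg v=\deg\tau(u)\le\deg\mu(u)=\deg\sigma(v).\]
Summing $\deg v\le\deg\sigma(v)$ over all $v$ shows that equality always holds. By Lemma~\ref{lem:classes}, the vertex map $\mu$ therefore satisfies
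\begin{equation}\label{eq:mu}
\varphi\mu=\sigma\varphi\qquad\text{and}\qquad\mu(u)\sim\tau(u)\text{ for all }u.
\end{equation}
Now redefine $\sigma$ and $\mu$ to fix every isolated vertex. Since $\sigma$ preserves degrees, it remains a permutation. Since all isolated vertices are equivalent, \eqref{eq:mu} remains true.

Suppose that $\mu(u)=\mu(u')$. By \eqref{eq:mu}, $\varphi(u)=\varphi(u')$ and $u\sim u'$. If $u$ is isolated, then so is $u'$, and $u=u'$ because $\mu$ fixes both. Otherwise a neighbor of $u$ lies in $\st(u)\cap\st(u')$, and $u=u'$ by \eqref{eq:stars}. So $\mu$ is a permutation.

By \eqref{eq:mu} and Lemma~\ref{lem:classes}, $\mu\tau^{-1}$ is a graph symmetry belonging to $\Aut^0(A_\Lambda)$. Hence $\mu$ is a graph symmetry, and $F\mu^{-1}=F_0(\mu\tau^{-1})^{-1}\in\Aut^0(A_\Lambda)$. Finally, every edge of $\Gamma$ is the image of an edge of $\Lambda$. So the permutation $\sigma$ takes edges to edges, and is a graph symmetry.
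\end{proof}

\section{Finite generation of the liftable automorphism group}\label{sec:generation}

We first carry out the coning argument, adapted from \cite[\S3]{DW}.

\begin{proposition}\label{prop:cone}
Suppose that $f\in\Aut^0(A_\Gamma)$ preserves a family $\G$ of subgraphs of $\Gamma$. Then $f$ is a product of standard generators compatible with $\G$ and their inverses. If $f$ is conjugating, these generators can be taken to be partial conjugations.
\end{proposition}

\begin{proof}
For each $\Theta\in\G$, add to $\Gamma$ a path on three new vertices $a_\Theta,b_\Theta,c_\Theta$, in this order, and join $a_\Theta$ to every vertex of $\Theta$. Call the resulting graph $X$, and let $\rho:A_X\to A_\Gamma$ be the retraction that kills the new vertices. For $y\in\Gamma$ and $x\in X$,
\begin{equation}\label{eq:order}
x\lesssim y\text{ in }X\iff
\begin{cases}
x\in\Gamma\text{ and }x\lesssim y\text{ in }\Gamma,\text{ and}\\
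\text{every }\Theta\in\G\text{ that contains }x\text{ contains }y.
\end{cases}
\end{equation}
Indeed, each new vertex has a neighbor $b_\Theta$ or $c_\Theta$, which is not in $\st(y)$. For $x\in\Gamma$, the new neighbors of $x$ are the vertices $a_\Theta$ with $x\in\Theta$.

\smallskip
\noindent\emph{Extending $f$.}
Choose $g_\Theta\in A_\Gamma$ with $f(A_\Theta)=g_\Theta A_\Theta g_\Theta^{-1}$. Let $\hat f$ agree with $f$ on $\Gamma$ and conjugate $a_\Theta,b_\Theta,c_\Theta$ by $g_\Theta$. This respects the relations of $A_X$. The same construction for $f^{-1}$, with the elements $f^{-1}(g_\Theta)^{-1}$, gives an inverse. So $\hat f\in\Aut(A_X)$, and $\rho\hat f=f\rho$.

The map $\hat f_*$ fixes the new vertices. If $x\in\Gamma$ and $y$ occurs in $f_*(x)$, then $x\lesssim y$ in $\Gamma$ by Lemma~\ref{lem:triangular}, and $y$ lies in every $\Theta\in\G$ containing $x$. So $x\lesssim y$ in $X$ by \eqref{eq:order}. Lemma~\ref{lem:triangular} now gives $\hat f\in\Aut^0(A_X)$. Thus $\hat f=s_1^{\pm1}\cdots s_k^{\pm1}$ for standard generators $s_i$. If $f$ is conjugating, then so is $\hat f$, and by Theorem~\ref{thm:Laurence} we may take the $s_i$ to be partial conjugations.

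\smallskip
\noindent\emph{Projecting the generators.}
Every standard generator $s$ of $\Aut^0(A_X)$ satisfies $\rho s=\bar s\rho$, where $\bar s$ is the identity or a standard generator of the same type that is compatible with $\G$. This is clear for inversions. If $s$ is $T_x^y$ or $P_C^y$ with $y$ a new vertex, then $\bar s$ is the identity. Let $y\in\Gamma$.
\begin{itemize}
\item If $s=T_x^y$, then by \eqref{eq:order} we can take for $\bar s$ the transvection $T_x^y$ of $A_\Gamma$, and it is compatible with $\G$.
\item If $s=P_C^y$, then $C\cap\Gamma$ is a union of components of $\Gamma\setminus\st(y)$, and we take $\bar s=P_{C\cap\Gamma}^y$. For $\Theta\in\G$ with $y\notin\Theta$, the set $\Theta\setminus\st(y)$ lies in the component of $X\setminus\st(y)$ containing $a_\Theta$. So it is contained in $C$ or disjoint from $C$.
\end{itemize}
Therefore $f\rho=\rho\hat f=\bar s_1^{\pm1}\cdots\bar s_k^{\pm1}\rho$, and $f=\bar s_1^{\pm1}\cdots\bar s_k^{\pm1}$ because $\rho$ is onto.
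\end{proof}

\begin{theorem}\label{thm:relative}
For $f\in\Aut(A_\Gamma)$, the following are equivalent.
\begin{enumerate}
\item $f$ has a lift in $\Aut^0(A_\Lambda)$.
\item $f$ preserves $\G_\varphi$.
\item $f$ is a product of standard generators compatible with $\G_\varphi$ and their inverses.
\end{enumerate}
If these hold and $f$ is conjugating, then partial conjugations suffice in \textup{(3)}.
\end{theorem}

\begin{proof}
Assume (1). The lift sends $A_\Delta$ to a conjugate of itself for every invariant $\Delta\subseteq\Lambda$. Applying $\varphi$ gives (2).

Assume (2). For each $u\in\Lambda$, the member $\varphi(\Lambda_{\gtrsim u})$ of $\G_\varphi$ contains $\varphi(u)$ and lies in $\Gamma_{\gtrsim\varphi(u)}$. So $f\in\Aut^0(A_\Gamma)$ by Lemma~\ref{lem:triangular}. Proposition~\ref{prop:cone} gives (3) and the last assertion.

Finally, (3) implies (1) by Lemma~\ref{lem:transvection} and Proposition~\ref{prop:partial}.
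\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $F$ be a lift of $f$, and take $\sigma$ and $\mu$ from Proposition~\ref{prop:symmetry}. Then $\sigma$ is a liftable graph symmetry, and $f\sigma^{-1}$ has the lift $F\mu^{-1}\in\Aut^0(A_\Lambda)$. By Theorem~\ref{thm:relative}, $f\sigma^{-1}$ is a product of liftable standard generators and their inverses. All inversions are liftable and there are finitely many elementary automorphisms, so the first part follows. If $f$ is conjugating, then $f_*$ is the identity. We then take $\sigma$ to be the identity and use the last assertion of Theorem~\ref{thm:relative}.
\end{proof}

\section{Lifts of the identity}\label{sec:identity}

Here $\Deck(\varphi)$ is the finite group of graph symmetries $\mu$ of $\Lambda$ with $\varphi\mu=\varphi$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $F\in\FD(\varphi)$. Proposition~\ref{prop:symmetry} gives $\mu\in\Deck(\varphi)$ such that $F'=F\mu^{-1}$ lies in $\Aut^0(A_\Lambda)$, and $F'$ also lifts the identity. Let $u\in\Lambda$, and choose a neighbor $z$ of $u$. By Lemma~\ref{lem:triangular}, every vertex occurring in $F'_*(u)$ lies in $\Lambda_{\gtrsim u}\subseteq\st(z)$. Since $\varphi$ is injective on $\st(z)$ and $\varphi_*F'_*(u)=\varphi(u)$, we get $F'_*(u)=u$. Thus $F'\in\FD(\varphi)\cap\IA(A_\Lambda)$. This subgroup is normal in $\FD(\varphi)$, and it meets $\Deck(\varphi)$ trivially because graph symmetries act faithfully on homology.
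\end{proof}

\end{document}
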